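\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Om}{\mathscr{O}}
\newcommand{\Omin}{\mathscr{O}_{min}}
\newcommand{\Omax}{\mathscr{O}_{max}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for steady compressible\\ fluid-plate interaction with inflow and outflow}
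\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a steady viscous compressible flow with hard-sphere pressure, driven through a box whose floor contains a clamped linear plate. Muha, Ne\v{c}asov\'a, Pokorn\'y, Webster and Trifunovi\'c showed that a weak solution exists for large boundary data if the plate is stiff enough. We give a simpler, self-contained proof.

We take the pressure as the unknown and regularize the continuity equation by a pressure Laplacian on a fixed box. The density is then automatically below its maximal value, and a single test function placed at the inlet bounds the mean pressure directly. One fixed point argument and one limit passage finish the proof. No domain correction, domain smoothing, pressure truncation or argument by contradiction is needed.

\vskip.15cm
\noindent {\em Keywords}: fluid-structure interaction, steady compressible Navier-Stokes equations, hard-sphere pressure, inflow/outflow, clamped plate
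\vskip.15cm
\noindent {\em 2020 MSC}: 74F10, 76N10, 35Q35, 35D30
\end{abstract}

\section{The Model}\label{sec:model}

The problem is the one posed in \cite{MNPWT}. A fluid enters and leaves the unit cube through nonempty, relatively open sets
$$\Sigma_{in}\Subset (0,1)\times\{0\}\times(0,1),\qquad \Sigma_{out}\Subset (0,1)\times\{1\}\times(0,1),\qquad \Sigma:=\Sigma_{in}\cup\Sigma_{out}.$$
A plate occupies a part $\Gamma\Subset(0,1)^2$ of the floor, where $\Gamma$ is a domain with smooth boundary. Its vertical displacement $w$ is always extended by zero outside $\Gamma$. The fluid domain and the deformed plate are
$$\Om(w):=\{(x,y,z):(x,y)\in(0,1)^2,\ w(x,y)<z<1\},\qquad \Gamma^w:=\{(x,y,w(x,y)):(x,y)\in\Gamma\},$$
and $\bb n$ denotes the unit normal pointing out of $\Om(w)$.

The density $\rho$ and the velocity $\bu$ solve
\begin{equation}\label{fluid}
\divg(\rho\bu)=0,\qquad \divg(\rho\bu\otimes\bu)+\nabla p(\rho)=\divg\St(\nabla\bu)\qquad\text{in }\Om(w),
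\end{equation}
where $\St(\nabla\bu)=\mu(\nabla\bu+(\nabla\bu)^T)+\lambda\divg\bu\,\mathbb I$ with $\mu,\lambda>0$. The boundary conditions are
\begin{equation}\label{bc}
\bu=\bu_B\ \text{ on }\Sigma,\qquad \bu=0\ \text{ on }\partial\Om(w)\setminus\Sigma,\qquad \rho=\rho_B\ \text{ on }\Sigma_{in}.
\end{equation}
The plate has stiffness $\kappa>0$, is clamped, and carries the fluid load:
\begin{equation}\label{plate}
\kappa\Delta^2w=\sqrt{1+|\nabla w|^2}\,\big[(p(\rho)\mathbb I-\St(\nabla\bu))\bb n\big]_{|\Gamma^w}\cdot\bb e_z\ \text{ in }\Gamma,\qquad w=\partial_\nu w=0\ \text{ on }\partial\Gamma.
\end{equation}
Throughout, we write $g:=\bu_B\cdot\bb n$ and require
\begin{equation}\label{sign}
g<0\ \text{ on }\Sigma_{in},\qquad g>0\ \text{ on }\Sigma_{out}.
\end{equation}
The equation of state is of hard-sphere type.

\begin{assumption}\label{ass}
For some $\bar\rho>0$ we have $p\in C[0,\bar\rho)\cap C^1(0,\bar\rho)$, $p(0)=0$, $p'\ge0$, and $p(s)\to\infty$ as $s\to\bar\rho$.
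\end{assumption}

\section{Weak solution and main result}\label{sec:main}

We use the notion of solution from \cite[Definition 2.1]{MNPWT}.

\begin{definition}\label{def:weak}
A triple $(\rho,\bu,w)\in L^\infty(\Om(w))\times H^1(\Om(w))\times[H_0^2(\Gamma)\cap H^{\frac72}(\Gamma)]$ is a weak solution of \eqref{fluid}--\eqref{plate} if:
\begin{enumerate}
\item $0\le\rho<\bar\rho$ a.e. and $p(\rho)\in L^2(\Om(w))$;
\item the trace of $\bu$ is $\bu_B$ on $\Sigma$ and zero on the rest of $\partial\Om(w)$;
\item for all $\varphi\in C^\infty(\overline{\Om(w)})$ vanishing on $\Sigma_{out}$,
\begin{equation}\label{weak:cont}
\int_{\Om(w)}\rho\bu\cdot\nabla\varphi=\int_{\Sigma_{in}}\rho_B\,\varphi\,g;
\end{equation}
\item for all $\bphi\in C_c^\infty(\Om(w)\cup\Gamma^w)$ and $\psi\in C_c^\infty(\Gamma)$ with $\bphi_{|\Gamma^w}=\psi\bb e_z$,
\begin{equation}\label{weak:mom}
\int_{\Om(w)}\big(\rho\bu\otimes\bu+p(\rho)\mathbb I-\St(\nabla\bu)\big):\nabla\bphi=\kappa\int_\Gamma\Delta w\,\Delta\psi.
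\end{equation}
\end{enumerate}
\end{definition}

We prove the main result of \cite{MNPWT} in the following form.

\begin{theorem}[\textbf{Main result}]\label{main}
Suppose that Assumption \ref{ass} holds, that $\bu_B\in C_0^2(\overline{\Sigma_{in}}\cup\overline{\Sigma_{out}})$ satisfies \eqref{sign} and $\int_\Sigma\bu_B\cdot\bb n\ge0$, and that $\rho_B\in C(\Sigma_{in})$ satisfies $0<\rho_B<\bar\rho$. The upper bound is understood as $\sup\rho_B<\bar\rho$ or, more generally, as
\begin{equation}\label{finite}
\int_{\Sigma_{in}}\Pi(\rho_B)\,|g|<\infty,\qquad\text{where }\ \Pi(r):=\int_0^rp(s)\,ds.
\end{equation}
Then there is $\kappa_0>0$ such that \eqref{fluid}--\eqref{plate} has a weak solution for every $\kappa\ge\kappa_0$.
\end{theorem}

\begin{remark}\label{rem:finite}
Condition \eqref{finite} does not appear in \cite{MNPWT}, but it costs no generality. It is trivial if $\sup\rho_B<\bar\rho$. If $\rho_B$ is allowed to approach $\bar\rho$ at the rim of $\Sigma_{in}$, then \eqref{finite} is \emph{necessary} for a weak solution to exist; see Section \ref{sec:nec}.
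\end{remark}

The proof in \cite{MNPWT} has two levels of approximation. It smooths the domain in order to use second-order elliptic estimates, solves the problem on a ``corrected'' domain, and argues twice by contradiction to bound the pressure and remove the correction. For the velocity extension, the energy estimate, the bound $\rho<\bar\rho$ and the compactness of the density it refers to \cite{FN}. The present proof includes all of these steps, and the savings come from four points.

\begin{enumerate}
\item \textbf{The pressure is the unknown.} We solve $\delta(q-\Delta q)+\divg(\rho\bu)=0$ and recover $\rho$ from $q=p(\rho)+\delta\rho$. Then $0\le\rho<\bar\rho$ by definition, so nothing has to be truncated and $\delta$ is the only parameter. The momentum equation contains no density gradient, so the pressure is estimated in $L^2$ without a bootstrap.

\item \textbf{Only the velocity space depends on the plate.} The equation for $q$ is posed on a fixed box. The load is computed with a fixed test field, so $w$ is an explicit function of the fluid unknowns. The fixed point map consists of three applications of the Lax--Milgram lemma.

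\item \textbf{The mean pressure is bounded directly.} One test function at the inlet gives the explicit bound \eqref{mean}, valid along the whole Leray--Schauder homotopy. Hence $\kappa_0$ is chosen before any solution is constructed, and the domain never needs correcting. In contrast to \cite{MNPWT}, the threshold can be traced through the estimates.

\item \textbf{Weak convergence of the density suffices.} One monotonicity argument identifies the limit pressure and proves $\rho<\bar\rho$ at the same time.
\end{enumerate}

\begin{remark}[Generalizations]
Of the regularity of the data we use only that $p$ is continuous, that $\rho_B$ is measurable, and that $\bu_B$ is Lipschitz after extension by zero.
\end{remark}

\section{Literature review}

The large-data theory of steady compressible flow goes back to Lions \cite{Lions2}, whose effective viscous flux argument we use in Section \ref{sec:pressure}. For the hard-sphere law, impermeable walls were treated by Ciuperca, Feireisl, Jai and Petrov \cite{CFJP}, and inflow/outflow data by Feireisl and Novotn\'y \cite{FN}. A recent heat-conducting version is \cite{GP}. These constructions diffuse the density and truncate the pressure. Steady interaction of an incompressible fluid with an elastic body was studied for small data by Grandmont \cite{Grandmont}. We know of no proof of Theorem \ref{main} other than the one in \cite{MNPWT}.

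Our closest sources are \cite{FN} and \cite{MNPWT}. From them we take the use of a Hopf extension with nonnegative divergence, the boundary terms in the regularized continuity equation, the added linear pressure, and the insight that the inflow condition is what controls the mean pressure. The minimal and maximal domains, the use of stiffness to keep the plate in a Lipschitz ball, and the duality argument for $H^{7/2}$ regularity come from \cite{MNPWT}.

Several other devices are borrowed. The pressure Laplacian is the stabilization of Brezzi and Pitk\"aranta \cite{BP}. The skew-symmetric convective term is Temam's \cite{Temam}; it also appears at the Galerkin level in \cite{GP}. Enforcing a pointwise bound by a change of unknown is in the spirit of \cite{Jungel}. For the compressible Stokes problem, a stabilized scheme with the density written as a function of the pressure is analyzed in \cite{GHL}, and our identification of the pressure by Minty's trick \cite{Minty} follows the pattern of \cite{FG,FGL}. Lemma \ref{lem:trace} is a steady version of Boyer's trace theorem \cite{Boyer} in the DiPerna--Lions theory \cite{DL}, and we include its short proof. What we add is the approximation scheme of Section \ref{sec:app} as a whole and the direct estimate of the mean pressure.

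\section{Construction of approximate solutions}

This section produces approximate solutions that obey uniform bounds and have small displacement (Theorem \ref{thm:app}).

\subsection{Preliminaries: classical tools, geometry, velocity extension, density traces}

Besides textbook facts on Sobolev spaces, we quote the following five results.

\begin{itemize}
\item[(T1)] \emph{Bogovski\u{\i}'s lemma} \cite[Lemma III.3.1]{Galdi}. Let $\Omega\subset\mathbb R^3$ be a bounded domain, star-shaped with respect to a ball, and let $1<s<\infty$. Every $f\in L^s(\Omega)$ with zero mean equals $\divg\bphi$ for some $\bphi\in W_0^{1,s}(\Omega)$ with $\|\nabla\bphi\|_{L^s}\le C\|f\|_{L^s}$. The constant is bounded in terms of $s$ and the ratio of the diameter of $\Omega$ to the radius of the ball.

\item[(T2)] \emph{Regularity for the clamped plate.} Let $s\in\{\frac12,1\}$ and $w\in H_0^2(\Gamma)$. If $|\int_\Gamma\Delta w\,\Delta\psi|\le N\|\psi\|_{H^s(\mathbb R^2)}$ for all $\psi\in C_c^\infty(\Gamma)$, then $\|w\|_{H^{4-s}(\Gamma)}\le CN$. Indeed, the load extends to an element of $H^{-s}(\mathbb R^2)$ by the Hahn--Banach theorem. The solution operator maps $H^{-2}(\mathbb R^2)$ to $H^2(\Gamma)$ and $L^2(\mathbb R^2)$ to $H^4(\Gamma)$, and one interpolates \cite[Chapters 1 and 2]{LM}.

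\item[(T3)] \emph{Friedrichs' commutator lemma} \cite[Lemma 2.3]{Lions1}. Let $0\le\omega\in C_c^\infty(\mathbb R^3)$ have integral one, and let $\omega_\eps=\eps^{-3}\omega(\cdot/\eps)$. If $\rho\in L^2(\mathbb R^3)$ and $\bu\in H^1(\mathbb R^3)$, then $\divg((\rho*\omega_\eps)\bu)-\divg(\rho\bu)*\omega_\eps\to0$ in $L^1(\mathbb R^3)$.

\item[(T4)] \emph{The Leray--Schauder principle} \cite{GD}. Let $K$ be a closed ball centered at the origin of a Banach space $X$, and let $\mathcal T:K\to X$ be continuous with relatively compact range. If $\xi\ne t\mathcal T(\xi)$ for all $\xi\in\partial K$ and $t\in(0,1)$, then $\mathcal T$ has a fixed point.

\item[(T5)] \emph{The Calder\'on--Zygmund estimate} \cite[Theorem 9.9]{GT}. On a bounded domain $\Omega$, the Newtonian potential is a bounded linear map $L^4(\Omega)\to W^{2,4}(\Omega)$ and a right inverse of $\Delta$.
\end{itemize}

Fix a smooth function $\zeta:\mathbb R\to[0,1]$ with $\zeta=1$ on $(-\infty,\frac14]$ and $\zeta=0$ on $[\frac12,\infty)$. Fix $a\in(0,\frac14]$ with $\overline\Sigma\subset\{z>a\}$, and set
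$$\Omin:=(0,1)^2\times(a,1),\qquad \Omax:=(0,1)^2\times(-1,1).$$
\emph{Integrals, norms and function spaces with no domain indicated are taken over $\Omax$.}

We call $w\in C^1(\overline\Gamma)$ \emph{admissible} if $w=0$ on $\partial\Gamma$ and $|w|+|\nabla w|\le a$. In that case $\Om(w)$ is a Lipschitz domain with $\Omin\subset\Om(w)\subset\Omax$. We identify $V_w:=H_0^1(\Om(w))^3$ with the space of fields in $H_0^1(\Omax)^3$ that vanish a.e. outside $\Om(w)$.

The constant in (T1) is uniform over admissible $w$, because $\Om(w)$ is star-shaped with respect to the ball with center $(\frac12,\frac12,\frac34)$ and radius $\frac18$. To see this, take $(Y,z)\in\Om(w)$, a point $(Y_0,z_0)$ of the ball, and $s\in[0,1]$. Since $|Y-Y_0|<1$,
$$w((1-s)Y+sY_0)\le w(Y)+\tfrac s4\le(1-s)w(Y)+\tfrac s2<(1-s)z+sz_0.$$

\begin{lemma}\label{lem:hopf}
There is $\bU\in H^1(\Omax)^3$, with trace $\bu_B$ on $\Sigma$ and zero on $\partial\Omax\setminus\Sigma$, such that $\bU=0$ outside $\Omin$, $\divg\bU\ge0$, and
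\begin{equation}\label{hopf}
\big\||\bU||\bv|\big\|_{L^2}\le\frac{\mu}{2\bar\rho}\|\nabla\bv\|_{L^2}\qquad\text{for all }\bv\in H_0^1(\Omax)^3.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\bu_B$ and $g$ by zero to $\partial\Omax$. For $\eps\in(0,1]$ let
$$\bb Z_\eps:=c\,g(x,1,z)\,y^{1/\eps}\,\bb e_y,\qquad c:=\int_\Sigma g\Big/\int_{\Sigma_{out}}g\ \ge0.$$
This field has nonnegative divergence, its trace does not depend on $\eps$, and its total flux is $\int_\Sigma g$. Hence the Lipschitz field $(1-y)\bu_B(x,0,z)+y\,\bu_B(x,1,z)-\bb Z_1$, which vanishes for $z\le a$, has zero flux through $\partial\Omin$. Using (T1), subtract from it a field in $W_0^{1,4}(\Omin)$ with the same divergence. The result is a solenoidal field $\bb W\in W^{1,4}\subset L^\infty$ that vanishes for $z\le a$ and satisfies $\bb W+\bb Z_\eps=\bu_B$ on $\partial\Omax$. The field
$$\bb A(x,y,z):=\int_{-1}^z(W_2,-W_1,0)(x,y,s)\,ds$$
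belongs to $H^1\cap L^\infty$, vanishes for $z\le a$, and satisfies $\curl\bb A=\bb W$.

We now apply Hopf's cut-off. Let $d_1,\dots,d_6$ be the distances to the faces of $\Omax$, and let $\chi_\eps:=1-\prod_i(1-\zeta(d_i^{\,\eps}))$. This smooth function takes values in $[0,1]$, equals $1$ near $\partial\Omax$, tends to $0$ pointwise in $\Omax$ as $\eps\to0$, and satisfies $|\nabla\chi_\eps|\le C\eps\sum_id_i^{-1}$. The field
$$\bU:=\curl(\chi_\eps\bb A)+\bb Z_\eps=\chi_\eps\bb W+\bb Z_\eps+\nabla\chi_\eps\times\bb A$$
is in $H^1$ and has the required trace, support and sign of divergence. By the Sobolev inequality and Hardy's inequality $\|\bv/d_i\|_{L^2}\le2\|\nabla\bv\|_{L^2}$,
$$\big\||\bU||\bv|\big\|_{L^2}\le C\big(\|\chi_\eps\bb W+\bb Z_\eps\|_{L^3}+\eps\|\bb A\|_{L^\infty}\big)\|\nabla\bv\|_{L^2}.$$
The bracket tends to zero with $\eps$, so \eqref{hopf} holds for small $\eps$.
\end{proof}

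We fix this $\bU$ from now on. The next lemma renormalizes the continuity equation up to the boundary.

\begin{lemma}\label{lem:trace}
Let $Q=(0,1)^2\times(-L,1)$ with $L\ge1$. Let $\bu\in H^1(Q)^3$ have trace $\bu_B$ on $\Sigma$ and zero on $\partial Q\setminus\Sigma$. Let $\rho:Q\to[0,\bar\rho]$ be measurable, with $\int_Q\rho\bu\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\mathbb R\times(0,1)\times\mathbb R)$. Then there is a measurable $\rho_\Sigma:\Sigma\to[0,\bar\rho]$ such that, for all $b\in C^1[0,\bar\rho]$ and $\varphi\in C^1(\overline Q)$,
\begin{equation}\label{renorm}
\int_\Sigma b(\rho_\Sigma)\,\varphi\,g=\int_Qb(\rho)\bu\cdot\nabla\varphi-\int_Q\big(\rho b'(\rho)-b(\rho)\big)\varphi\divg\bu .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\rho$ by zero and $\bu$ to a field in $H^1(\mathbb R^3)$. The distribution $\divg(\rho\bu)$ is then supported in the planes $y=0$ and $y=1$. Take mollifiers $\omega^\pm$ supported in the halves $\{\pm y>0\}$ of the unit ball. For $\eps<\frac14$, the function $\divg(\rho\bu)*\omega_\eps^-$ vanishes for $0<y<\frac34$, and $\divg(\rho\bu)*\omega_\eps^+$ vanishes for $\frac14<y<1$. Set
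$$r_\eps^\pm:=\rho*\omega_\eps^\pm,\qquad r_\eps:=\zeta(y)r_\eps^-+(1-\zeta(y))r_\eps^+.$$
Then $r_\eps$ is smooth, $0\le r_\eps\le\bar\rho$, and $r_\eps^\pm,r_\eps\to\rho$ in $L^2(Q)$. By (T3),
$$\divg(r_\eps\bu)=\zeta\divg(r_\eps^-\bu)+(1-\zeta)\divg(r_\eps^+\bu)+\zeta'(y)\,(r_\eps^--r_\eps^+)\,u_2\to0\quad\text{in }L^1(Q).$$
Let $d=r_\eps-r_{\eps'}$. By \eqref{sign}, $|g|=(2y-1)g$ on $\Sigma$. Since $\divg(|d|\bu)=\operatorname{sgn}(d)\divg(d\bu)$ a.e.,
$$\int_\Sigma|d||g|=\int_Q\divg\big((2y-1)|d|\bu\big)\le\int_Q\big(|\divg(d\bu)|+2|d||\bu|\big)\to0\qquad\text{as }\eps,\eps'\to0.$$
Thus $r_\eps$ has a limit $\rho_\Sigma$ in $L^1(\Sigma,|g|\,dS)$. Finally, multiply the identity
$$\divg(b(r_\eps)\bu)=b'(r_\eps)\divg(r_\eps\bu)-\big(r_\eps b'(r_\eps)-b(r_\eps)\big)\divg\bu$$
by $\varphi$, integrate by parts over $Q$, and let $\eps\to0$.
\end{proof}

\subsection{The approximate problem}\label{sec:app}

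For $\delta\in(0,1]$, the function $p_\delta(s):=p(s)+\delta s$ is an increasing bijection from $[0,\bar\rho)$ to $[0,\infty)$. Let $R_\delta$ be its inverse, extended by zero to negative arguments. It is Lipschitz and nondecreasing, and $0\le R_1\le R_\delta<\bar\rho$.

The unknown is a pair $(q,\bv)\in X:=H^1(\Omax)\times H_0^1(\Omax)^3$. To any such pair we associate
$$\rho:=R_\delta(q),\qquad \bu:=\bU+\bv,\qquad \Tt:=\rho\bu\otimes\bu+q\mathbb I-\St(\nabla\bu),\qquad
\hat\rho:=\begin{cases}\rho_B&\text{on }\Sigma_{in},\\ R_\delta(q)&\text{on }\Sigma_{out},\end{cases}$$
and the linear functionals
\begin{align*}
\mathcal M(\varphi)&:=\int\rho\bu\cdot\nabla\varphi-\int_\Sigma\hat\rho\,\varphi\,g,\\
\mathcal N(\bphi)&:=\int\big(\rho\bu\otimes\bu-\St(\nabla\bU)\big):\nabla\bphi-\frac12\int\rho\bu\cdot\nabla(\bv\cdot\bphi).
\end{align*}
Both are bounded on $H^1$, and $H^1\subset L^4$ gives $|\mathcal N(\bphi)|\le C(1+\|\bv\|_{H^1}^2)\|\bphi\|_{H^1}$. For $\psi\in C_c^\infty(\Gamma)$ we put
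$$E\psi:=\zeta(z)\psi(x,y)\,\bb e_z .$$
For every admissible $w$, this field equals $\psi\bb e_z$ on $\Gamma^w$ and vanishes on the rest of $\partial\Om(w)$. Its divergence $\zeta'(z)\psi$ vanishes outside $\Omin$.

The approximate system, with a homotopy parameter $t\in(0,1]$, is
\begin{align}
\delta\int(\nabla q\cdot\nabla\varphi+q\varphi)&=t\,\mathcal M(\varphi)&&\text{for all }\varphi\in H^1(\Omax),\label{app:cont}\\
\int\St(\nabla\bv):\nabla\bphi-\int q\divg\bphi&=t\,\mathcal N(\bphi)&&\text{for all }\bphi\in V_w,\label{app:mom}\\
\kappa\int_\Gamma\Delta w\,\Delta\psi&=\int\Tt:\nabla E\psi&&\text{for all }\psi\in C_c^\infty(\Gamma).\label{app:plate}
\end{align}

\begin{theorem}\label{thm:app}
There are constants $M\ge1$ and $\kappa_0>0$ with the following property. For all $\kappa\ge\kappa_0$ and $\delta\in(0,1]$, the system \eqref{app:cont}--\eqref{app:plate} with $t=1$ has a solution such that $w\in H_0^2(\Gamma)$ is admissible, $\bv\in V_w$, $q\ge0$, and
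\begin{equation}\label{bound}
\|\bv\|_{H^1}+\|q\|_{L^2(\Om(w))}+\sqrt\delta\,\|q\|_{H^1}\le M.
\end{equation}
Moreover, $w$ is bounded in $H^3(\Gamma)$ independently of $\delta$.
\end{theorem}

\subsection{Solving the approximate problem}

Constants below depend only on the geometry and on $\mu,\lambda,p,\bu_B,\rho_B$. They never depend on $\delta$, $t$, $\kappa$ or $w$. We begin with an inequality that will be used for three choices of $f$.

\begin{lemma}\label{lem:ent}
Let $(q,\bv)\in X$ satisfy \eqref{app:cont}. Then $q\ge0$, and so $q=p_\delta(\rho)$. Let $f:[0,\infty)\to[0,\infty)$ be Lipschitz and nondecreasing with $f(0)=0$, and set
$$F(s):=\int_0^sR_\delta(\sigma)f'(\sigma)\,d\sigma,\qquad b(r):=\int_0^rf(p_\delta(\sigma))\,d\sigma.$$
Then $F(q)=\rho b'(\rho)-b(\rho)$, and
\begin{equation}\label{ent}
\frac\delta t\int\big(f'(q)|\nabla q|^2+qf(q)\big)+\int F(q)\divg\bu\le-\int_\Sigma b(\hat\rho)\,g\le C\|f'\|_{L^\infty(0,\infty)}.
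\end{equation}
\end{lemma}

\begin{proof}
For $\varphi=\min(q,0)$ we have $\rho\nabla\varphi=0$ in $\Omax$ and $\hat\rho\varphi=0$ on $\Sigma_{out}$. So \eqref{app:cont} gives $\delta\|\varphi\|_{H^1}^2=t\int_{\Sigma_{in}}\rho_B\varphi|g|\le0$, that is, $q\ge0$.

The functions $F$ and $R_\delta f-b\circ R_\delta$ are locally Lipschitz, vanish at $0$, and have the same derivative a.e. Hence they coincide. As $f(q)=b'(\rho)$, this is the stated formula for $F(q)$.

Now take $\varphi=f(q)$ in \eqref{app:cont}. Since $\rho\nabla f(q)=\nabla F(q)$, an integration by parts shows that the left-hand side of \eqref{ent} equals
$$\int_\Sigma\big(F(q)-\hat\rho f(q)\big)g=-\int_\Sigma\big[b(\rho)+b'(\rho)(\hat\rho-\rho)\big]g .$$
On $\Sigma_{out}$ the square bracket equals $b(\hat\rho)$. On $\Sigma_{in}$, where $g<0$, it is at most $b(\hat\rho)$ because $b$ is convex. This proves the first inequality. The second follows from $0\le b\le\|f'\|_{L^\infty(0,\infty)}(\Pi+\bar\rho^2)$, \eqref{sign} and \eqref{finite}.
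\end{proof}

\begin{lemma}\label{lem:est}
There is $M\ge1$ such that \eqref{bound} holds whenever $\delta,t\in(0,1]$, $w$ is admissible, and $(q,\bv)\in H^1(\Omax)\times V_w$ solves \eqref{app:cont}--\eqref{app:mom}.
\end{lemma}

\begin{proof}
\textbf{Velocity.} Apply Lemma \ref{lem:ent} with $f'=1/R_\delta$ on $(1,\infty)$ and $f'=0$ on $(0,1)$. Then $f'\le1/R_1(1)$ and $F(q)=(q-1)^+$, so $\int(q-1)^+\divg\bu\le C$. Since $\divg\bv\le\divg\bu$,
$$\int q\divg\bv\le\int\min(q,1)\divg\bv+\int(q-1)^+\divg\bu\le C\|\nabla\bv\|_{L^2}+C.$$
The cubic terms in $\mathcal N(\bv)$ cancel. Using $|\bu||\bU|\le|\bv||\bU|+|\bU|^2$ and \eqref{hopf}, we get
$$\mathcal N(\bv)=\int\rho\,(\bu\cdot\nabla\bv)\cdot\bU-\int\St(\nabla\bU):\nabla\bv\le\frac\mu2\|\nabla\bv\|_{L^2}^2+C\|\nabla\bv\|_{L^2}.$$
Also $\int\St(\nabla\bv):\nabla\bv=\mu\|\nabla\bv\|_{L^2}^2+(\mu+\lambda)\|\divg\bv\|_{L^2}^2$. The choice $\bphi=\bv$ in \eqref{app:mom} therefore yields
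\begin{equation}\label{est:u}
\|\bv\|_{H^1}+\|\bu\|_{H^1}\le C.
\end{equation}

\noindent\textbf{Oscillation of the pressure.} Let $m\ge0$ be the mean of $q$ over $\Om(w)$. Test \eqref{app:mom} with the field $\bphi\in V_w$ from (T1) whose divergence in $\Om(w)$ is $q-m$. By \eqref{est:u},
\begin{equation}\label{est:osc}
\|q-m\|_{L^2(\Om(w))}\le C.
\end{equation}

\noindent\textbf{Mean of the pressure.} Fix a nonzero function $0\le\xi\in C_c^\infty(\Sigma_{in})$, and let
$$\alpha:=\int_{\Sigma_{in}}(\bar\rho-\rho_B)\,\xi\,|g|>0,\qquad \varphi:=\xi(x,z)\,\zeta(y/\ell).$$
We have $\|\varphi\|_{L^2}\le C\sqrt\ell$. By \eqref{est:u} we can thus fix $\ell\in(0,1]$, depending only on the data, so that $\bar\rho\,|\int\varphi\divg\bu|\le\alpha/2$. The function $\varphi$ vanishes for $z\le a$ and on $\Sigma_{out}$, and its normal derivative vanishes on $\partial\Omax$. Equation \eqref{app:cont} and the divergence theorem give, respectively,
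\begin{align*}
\frac\delta t\int q(\varphi-\Delta\varphi)&=\int\rho\bu\cdot\nabla\varphi+\int_{\Sigma_{in}}\rho_B\,\xi|g|,\\
-\bar\rho\int\varphi\divg\bu&=\int\bar\rho\,\bu\cdot\nabla\varphi+\int_{\Sigma_{in}}\bar\rho\,\xi|g|.
\end{align*}
Subtracting and using \eqref{est:u}, we find
\begin{equation}\label{key}
\frac\delta t\int q(\varphi-\Delta\varphi)+\frac\alpha2\le-\int(\bar\rho-\rho)\bu\cdot\nabla\varphi\le C\|\bar\rho-\rho\|_{L^2(\Omin)}.
\end{equation}
By \eqref{est:osc} and $\int\Delta\varphi=0$, we have $\int q(\varphi-\Delta\varphi)\ge m\int\varphi-C$. So there is $C_1>0$ such that the first term in \eqref{key} is nonnegative when $m\ge C_1$, whatever the size of $\delta/t$.

Suppose that $m\ge C_1$. Distinguishing the cases $q\ge m/2$ and $q<m/2$, we see that pointwise
$$0\le\bar\rho-\rho\le\bar\rho-R_1(m/2)+\frac{2\bar\rho}{m}|q-m|.$$
Hence \eqref{key} and \eqref{est:osc} give $2\alpha\le C_2\big(\bar\rho-R_1(m/2)+1/m\big)$, where we may take $C_2\ge\alpha/\bar\rho$. One of the numbers $\bar\rho-R_1(m/2)$ and $1/m$ is therefore at least $\alpha/C_2$. In all cases,
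\begin{equation}\label{mean}
m\le\max\Big\{C_1,\ \frac{C_2}{\alpha},\ 2p_1\Big(\bar\rho-\frac{\alpha}{C_2}\Big)\Big\}.
\end{equation}
Together with \eqref{est:osc}, this bounds $q$ in $L^2(\Om(w))$.

\medskip
\noindent\textbf{The regularizing term.} Apply Lemma \ref{lem:ent} with $f(s)=s$. Since $0\le F(q)\le\bar\rho q$ and $\bu=0$ outside $\Om(w)$,
\[\delta\|q\|_{H^1}^2\le\bar\rho\,\|q\|_{L^2(\Om(w))}\|\divg\bu\|_{L^2}+C\le C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Take $M$ from Lemma \ref{lem:est}. Let $K$ be the closed ball of radius $M+1$ about the origin of $X$ for the equivalent norm
$$\|(q,\bv)\|_\delta:=\|\bv\|_{H^1}+\|q\|_{L^2(\Omin)}+\sqrt\delta\,\|q\|_{H^1}.$$

\noindent\textbf{Choice of $\kappa_0$.} For $(q,\bv)\in K$, the right-hand side of \eqref{app:plate} is bounded by $CM^2\|\psi\|_{H^1(\Gamma)}$, because $\divg E\psi$ vanishes outside $\Omin$. So \eqref{app:plate} has a unique solution $w=w[q,\bv]\in H_0^2(\Gamma)$. By (T2) and the embedding $H^3(\Gamma)\subset C^1(\overline\Gamma)$,
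$$\|w\|_{H^3(\Gamma)}\le\frac{CM^2}\kappa,\qquad |w|+|\nabla w|\le\frac{C_3M^2}\kappa .$$
Set $\kappa_0:=C_3M^2/a$ and let $\kappa\ge\kappa_0$. Then $w[q,\bv]$ is admissible for every $(q,\bv)\in K$.

\medskip
\noindent\textbf{The operator.} Given $(q,\bv)\in K$, form $\mathcal M$, $\mathcal N$ and $w=w[q,\bv]$. Define $\mathcal T(q,\bv):=(q^*,\bv^*)\in H^1(\Omax)\times V_w$ by solving, in this order and by the Lax--Milgram lemma,
\begin{align*}
\delta\int(\nabla q^*\cdot\nabla\varphi+q^*\varphi)&=\mathcal M(\varphi)&&\text{for all }\varphi\in H^1(\Omax),\\
\int\St(\nabla\bv^*):\nabla\bphi&=\mathcal L(\bphi):=\int q^*\divg\bphi+\mathcal N(\bphi)&&\text{for all }\bphi\in V_w.
\end{align*}
If $(q,\bv)=t\mathcal T(q,\bv)$ with $t\in(0,1]$, then $\bv\in V_w$ and \eqref{app:cont}--\eqref{app:plate} hold. By Lemmas \ref{lem:ent} and \ref{lem:est}, $q\ge0$ and \eqref{bound} holds. In particular $(q,\bv)\notin\partial K$. In view of (T4), it remains to prove that $\mathcal T$ is continuous with relatively compact range.

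\medskip
\noindent\textbf{Continuity and compactness.} As $K$ is weakly sequentially compact, it is enough to show that $(q_n,\bv_n)\rightharpoonup(q,\bv)$ in $K$ implies $(q_n^*,\bv_n^*)\to(q^*,\bv^*)$ in $X$. By the compactness of the Sobolev and trace embeddings, and because $R_\delta$ is bounded and Lipschitz,
$$\bv_n\to\bv\ \text{ and }\ \rho_n\bu_n\to\rho\bu\ \text{ in }L^4,\qquad\hat\rho_n\to\hat\rho\ \text{ in }L^2(\Sigma).$$
Hence $\mathcal M_n\to\mathcal M$ in $(H^1)^*$, and $q_n^*\to q^*$ in $H^1$. The term $\rho_n\bu_n\cdot\nabla\bv_n$ converges weakly in $L^{4/3}$, hence strongly in $H^{-1}$. The coefficients of $\nabla\bphi$ in $\mathcal N_n$ converge strongly in $L^2$. Therefore $\mathcal L_n\to\mathcal L$ in $H^{-1}$. Finally, $\Tt_n\rightharpoonup\Tt$ in $L^2$, so $w_n\to w$ weakly in $H^3(\Gamma)$ and thus uniformly.

The sequence $\bv_n^*$ is bounded in $H_0^1$. Each of its weak limit points vanishes below the graph of $w$, so it lies in $V_w$. Every $\bphi\in C_c^\infty(\Om(w))$ lies in $V_{w_n}$ for large $n$, so the limit point solves the problem that defines $\bv^*$. Thus $\bv_n^*\rightharpoonup\bv^*$. The convergence is strong because
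\[\int\St(\nabla\bv_n^*):\nabla\bv_n^*=\mathcal L_n(\bv_n^*)\to\mathcal L(\bv^*)=\int\St(\nabla\bv^*):\nabla\bv^*.\qedhere\]
\end{proof}

\section{Existence of a weak solution: Proof of Theorem \ref{main}}

\subsection{Limit $\delta\to0$}

Fix $\kappa\ge\kappa_0$, and let $(q_\delta,\bv_\delta,w_\delta)$ be given by Theorem \ref{thm:app}. Equations \eqref{app:cont}, \eqref{app:mom} and the bound \eqref{bound} give
\begin{align}
\Big|\int\rho_\delta\bu_\delta\cdot\nabla\varphi-\int_\Sigma\hat\rho_\delta\,\varphi\,g\Big|&\le M\sqrt\delta\,\|\varphi\|_{H^1}&&\text{for all }\varphi\in H^1(\Omax),\label{d:cont}\\
\int\Tt_\delta:\nabla\bphi&=\frac12\int\rho_\delta\bu_\delta\cdot\nabla(\bv_\delta\cdot\bphi)&&\text{for all }\bphi\in V_{w_\delta}.\label{d:mom}
\end{align}
For $\eta>0$ define
$$b_\eta(r):=\int_0^r\log(1+s/\eta)\,ds,\qquad B_\eta(r):=rb_\eta'(r)-b_\eta(r)=r-\eta\log(1+r/\eta).$$
Lemma \ref{lem:ent} with $f=\log(1+R_\delta/\eta)$ gives
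\begin{equation}\label{d:ent}
\int B_\eta(\rho_\delta)\divg\bu_\delta\le-\int_\Sigma b_\eta(\hat\rho_\delta)\,g.
\end{equation}

From now on we redefine $q_\delta$ and $\rho_\delta$ to be zero outside $\Om(w_\delta)$, leaving $\hat\rho_\delta$ unchanged. Since $\bu_\delta$ and $\divg E\psi$ vanish there, this preserves \eqref{d:cont}--\eqref{d:ent}, \eqref{app:plate} and the relation $q_\delta=p_\delta(\rho_\delta)$. Along a sequence $\delta\to0$,
\begin{gather*}
\bv_\delta\rightharpoonup\bv\ \text{ in }H_0^1,\qquad \bu_\delta\to\bu:=\bU+\bv\ \text{ in }L^4,\qquad q_\delta\rightharpoonup q\ \text{ in }L^2,\\
\rho_\delta\overset*\rightharpoonup\rho\ \text{ in }L^\infty,\qquad\hat\rho_\delta\overset*\rightharpoonup\hat\rho\ \text{ in }L^\infty(\Sigma),\qquad w_\delta\to w\ \text{ weakly in }H^3(\Gamma)\text{ and strongly in }C^1(\overline\Gamma).
\end{gather*}
Here $w\in H_0^2(\Gamma)$ is admissible, $\bv\in V_w$, $q\ge0$, $0\le\rho\le\bar\rho$, and $\hat\rho=\rho_B$ on $\Sigma_{in}$. The functions $q$, $\rho$ and $\bu$ vanish outside $\Om(w)$, and $\bu$ has the trace required in Definition \ref{def:weak}. Moreover, $\Tt_\delta\rightharpoonup\Tt:=\rho\bu\otimes\bu+q\mathbb I-\St(\nabla\bu)$ in $L^2$.

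From \eqref{d:cont} we obtain
\begin{equation}\label{lim:cont}
\int\rho\bu\cdot\nabla\varphi=\int_\Sigma\hat\rho\,\varphi\,g\qquad\text{for all }\varphi\in H^1(\Omax),
\end{equation}
which contains \eqref{weak:cont}. For $\bphi\in C_c^\infty(\Om(w))$, the right-hand side of \eqref{d:mom} tends to zero by \eqref{d:cont}. Hence $\int\Tt:\nabla\bphi=0$, and by density this holds for all $\bphi\in V_w$. Adding the limit of \eqref{app:plate}, we get
\begin{equation}\label{lim:mom}
\int_{\Om(w)}\Tt:\nabla\bphi=\kappa\int_\Gamma\Delta w\,\Delta\psi\qquad\text{whenever }\psi\in C_c^\infty(\Gamma)\text{ and }\bphi-E\psi\in H_0^1(\Om(w))^3.
\end{equation}
This covers every test pair in \eqref{weak:mom}. It remains to show that $\rho<\bar\rho$, $q=p(\rho)$ and $w\in H^{7/2}(\Gamma)$.

\subsection{Identification of the pressure}\label{sec:pressure}

\noindent\textbf{Renormalization.} By \eqref{lim:cont}, Lemma \ref{lem:trace} applies to $(\rho,\bu)$. Comparing \eqref{lim:cont} with \eqref{renorm} for $b(s)=s$ shows that $\rho_\Sigma=\hat\rho$. On $\Sigma_{in}$ we have $\hat\rho_\delta=\hat\rho$. On $\Sigma_{out}$ we have $g>0$, and $b_\eta$ is convex. So \eqref{d:ent}, weak lower semicontinuity, and \eqref{renorm} with $\varphi=1$ give
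$$\limsup_{\delta\to0}\int B_\eta(\rho_\delta)\divg\bu_\delta\le-\int_\Sigma b_\eta(\hat\rho)\,g=\int B_\eta(\rho)\divg\bu .$$
As $\eta\to0$, $B_\eta(r)\to r$ uniformly on $[0,\bar\rho]$. Since $\divg\bu_\delta\rightharpoonup\divg\bu$ in $L^2$, it follows that
\begin{equation}\label{defect}
\limsup_{\delta\to0}\int(\rho_\delta-\rho)\divg\bu_\delta\le0.
\end{equation}

\noindent\textbf{Effective viscous flux.} Let $G_\delta:=q_\delta-(2\mu+\lambda)\divg\bu_\delta$, which is bounded in $L^2$. Let $h_\delta$ be the Newtonian potential of $\rho_\delta-\rho$. By (T5), $h_\delta\rightharpoonup0$ in $W^{2,4}$, so $h_\delta\to0$ in $C^1(\overline{\Omax})$. For $\chi\in C_c^\infty(\Om(w))$ put $\bphi_\delta:=\nabla(\chi h_\delta)$. These fields lie in $V_{w_\delta}$ for small $\delta$ and are bounded in $W^{1,4}$. Both $\bphi_\delta$ and $\divg\bphi_\delta-\chi(\rho_\delta-\rho)$ tend to zero in $L^\infty$.

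As $\bphi_\delta$ is a compactly supported gradient, $\int\St(\nabla\bu_\delta):\nabla\bphi_\delta=(2\mu+\lambda)\int\divg\bu_\delta\divg\bphi_\delta$. By the product rule, \eqref{d:mom} becomes
$$\int G_\delta\divg\bphi_\delta=\int\rho_\delta(\bu_\delta\cdot\nabla\bu_\delta)\cdot\bphi_\delta-\int\rho_\delta\bu_\delta\cdot\nabla\Big(\big(\bu_\delta-\tfrac12\bv_\delta\big)\cdot\bphi_\delta\Big).$$
The first term on the right is $O(\|\bphi_\delta\|_{L^\infty})$. The second is $O(\sqrt\delta)$ by \eqref{d:cont}, because $(\bu_\delta-\frac12\bv_\delta)\cdot\bphi_\delta$ is bounded in $H_0^1$. Hence $\int\chi\,G_\delta(\rho_\delta-\rho)\to0$. Since $G_\delta$ vanishes outside $\Om(w_\delta)$ and $w_\delta\to w$ uniformly,
$$\limsup_{\delta\to0}\Big|\int G_\delta(\rho_\delta-\rho)\Big|\le C\|1-\chi\|_{L^2(\Om(w))}.$$
The right-hand side can be made arbitrarily small. Together with \eqref{defect}, this proves
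\begin{equation}\label{limsup}
\limsup_{\delta\to0}\int q_\delta(\rho_\delta-\rho)\le0.
\end{equation}

\noindent\textbf{Monotonicity.} Let $r:=R_1(\rho+q)$, so that $0\le r<\bar\rho$ and $r+p(r)=\rho+q$. In particular $p(r)\in L^2$, and $p_\delta(r)\to p(r)$ in $L^2$. Since $p_\delta$ is increasing and $q_\delta=p_\delta(\rho_\delta)$,
$$0\le\int\big(q_\delta-p_\delta(r)\big)(\rho_\delta-r)=\int q_\delta(\rho_\delta-\rho)+\int q_\delta(\rho-r)-\int p_\delta(r)(\rho_\delta-r).$$
Letting $\delta\to0$ and using \eqref{limsup}, we obtain
$$0\le\int\big(q-p(r)\big)(\rho-r)=-\int(\rho-r)^2.$$
Hence $\rho=r<\bar\rho$ a.e., and $p(\rho)=q\in L^2$.

\subsection{Regularity of the plate}

Let $\psi\in C_c^\infty(\Gamma)$. The trace theorem for the half-space and a fixed cut-off provide $\Psi\in H^1(\mathbb R^3_+)$ with trace $\psi$, supported in $(0,1)^2\times[0,\frac12]$, such that $\|\Psi\|_{H^1(\mathbb R^3_+)}\le C\|\psi\|_{H^{1/2}(\mathbb R^2)}$. The field $\bphi:=\Psi(x,y,z-w(x,y))\,\bb e_z$ belongs to $H^1(\Om(w))$ and has the same trace as $E\psi$. By \eqref{lim:mom},
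$$\kappa\Big|\int_\Gamma\Delta w\,\Delta\psi\Big|\le C\|\Tt\|_{L^2}\|\psi\|_{H^{1/2}(\mathbb R^2)}.$$
So $w\in H^{7/2}(\Gamma)$ by (T2). All the requirements of Definition \ref{def:weak} are met, and Theorem \ref{main} is proved.\qed

\subsection{Necessity of condition (\ref{finite})}\label{sec:nec}

This subsection justifies Remark \ref{rem:finite} and is not part of the existence proof. Let $(\rho,\bu,w)$ be any weak solution, for any $\kappa$. Extend $\rho$ and $\bu$ by zero to a box $Q\supset\Om(w)$ as in Lemma \ref{lem:trace}, which applies by \eqref{weak:cont}. Comparing \eqref{weak:cont} with \eqref{renorm} for $b(s)=s$ gives $\rho_\Sigma=\rho_B$ on $\Sigma_{in}$.

Let $\Pi_k(r):=\int_0^r\min(p(s),k)\,ds$, which belongs to $C^1[0,\bar\rho]$. Both $\Pi_k(r)$ and $r\Pi_k'(r)-\Pi_k(r)$ lie between $0$ and $\bar\rho\,p(r)$. So \eqref{renorm} with $b=\Pi_k$ and $\varphi=1-y$ gives
$$\int_{\Sigma_{in}}\Pi_k(\rho_B)|g|\le\bar\rho\int_{\Om(w)}p(\rho)\big(|\bu|+|\divg\bu|\big)<\infty.$$
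Letting $k\to\infty$, we obtain \eqref{finite} by monotone convergence.

\end{document}
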